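\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Nearly equal weights on $S^2$]{Nearly equal weights on $S^2$:\\ exact cubature below the Hardin--Sloane count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65D32; Secondary 05B30, 41A55, 94A20}
\keywords{spherical design, nearly equal weights, sampling with derivatives, local limit}

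\begin{document}
\begin{abstract}
Spherical $t$-designs on $S^2$ are conjectured to exist with $t^2/2+o(t^2)$ points, the number at which coordinates and equations balance. We prove that an arbitrarily small tolerance in the weights lowers this number by a fixed proportion. For every $c>4/(3\pi)=0.4244\ldots$, every $\eps>0$ and all large $t$, each $N\ge ct^2$ is the number of nodes of an exact cubature formula of degree $t$ with
\[
 |Nw_i-1|\le\eps\qquad(1\le i\le N)
\]
and with mutual distances at least $3/\sqrt N$. The best previous bound under this restriction on the weights was $(t+1)^2$. The nodes are locally modelled on planar lattices whose rows slide independently. A family of exact planar rules exchanges two sliding directions, and this allows the latitude circles to be closed off at the poles without a defect. The case of exactly equal weights remains open.
\end{abstract}
\maketitle

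\section{Introduction and main result}\label{sec:intro}
Write $dS$ for area measure on $S^2$ and $\Pi_t$ for the restrictions to $S^2$ of real polynomials of degree at most $t$. Nodes $x_1,\ldots,x_N$ and weights $w_1,\ldots,w_N$ form a cubature formula of degree $t$ if
\begin{equation}\label{eq:cub}
 \frac1{4\pi}\int_{S^2}Q\,dS=\sum_{i=1}^Nw_iQ(x_i)\qquad(Q\in\Pi_t).
\end{equation}
For $0\le\eps<1$, let $N_t(\eps)$ be the least $N$ for which \eqref{eq:cub} can be solved with $|Nw_i-1|\le\eps$ for all $i$. The case $\eps=0$ is that of spherical $t$-designs~\cite{DGS}. For $\eps>0$ the formulas are spherical $t_\eps$-designs in the sense of Zhou and Chen~\cite{ZC}.

The Fisher bound gives $N_t(\eps)\ge t^2/4$; see~\cite{DGS}, and~\cite{Yudin} for an improvement. Bondarenko, Radchenko and Viazovska proved that $N_t(0)=O(t^2)$ and that the points may be taken well separated~\cite{BRV,BRV2}. Xu and Xu obtained $N_t(0)\le54t^2$~\cite{XX}. Designs with $(t+1)^2$ points were conjectured by Chen and Womersley~\cite{CW} and verified for $t\le100$ in~\cite{CFL}. A computer-assisted proof for all $t$ has recently been reported by Guo, Li and Wang~\cite{GLW}. To our knowledge, $(t+1)^2$ is also the best published bound for $N_t(\eps)$ that holds for arbitrarily small $\eps$. The survey~\cite{AZ} gives further references.

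An equal-weight formula has $2N$ coordinates, subject to $(t+1)^2-1$ equations. In agreement with this count, Hardin and Sloane~\cite{HS} conjectured that designs exist with
\begin{equation}\label{eq:HS}
 N=\tfrac12t^2+o(t^2)
\end{equation}
points, and the computations of Womersley~\cite{Wo} support the conjecture. The Gauss product formula has the size \eqref{eq:HS}, but its largest and smallest weights differ by a factor of order $t$. It is therefore natural to ask whether \eqref{eq:HS} can be reached when the weights are only required to be nearly equal. We show that it can, with about fifteen per cent of the nodes to spare.

\begin{theorem}\label{thm:main}
Let $c>4/(3\pi)$ and $\eps>0$. For all sufficiently large $t$ and every integer $N\ge ct^2$, there is a cubature formula of degree $t$ on $S^2$ with exactly $N$ nodes such that
\[
 |Nw_i-1|\le\eps,\qquad \operatorname{dist}(x_i,x_j)\ge\frac3{\sqrt N}\quad(i\ne j).
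\]
In particular, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:main}
 \limsup_{t\to\infty}\frac{N_t(\eps)}{t^2}\le\frac4{3\pi}<\frac12 .
\end{equation}
\end{theorem}

The constant in \eqref{eq:main} does not depend on $\eps$. A diagonal choice thus gives exact formulas with $(4/(3\pi)+o(1))t^2$ nodes in which the ratio of the largest weight to the smallest tends to one. We do not prove the Hardin--Sloane conjecture itself, since our argument uses small changes of the weights in an essential way.

On $S^3$ the equal-weight parameter count is $t^3/9+o(t^3)$~\cite{Wo}. The standard Hopf lift~\cite{Konig,Kup} goes below this count as well.

\begin{corollary}\label{cor:S3}
Let $c>1/(3\pi)$ and $\eps>0$. For all sufficiently large $t$, there is a cubature formula of degree $t$ for the normalized measure on $S^3$ with $N\le ct^3$ nodes and $|Nw_i-1|\le\eps$.
\end{corollary}

As in~\cite{BRV,GLW}, we correct an approximate formula by means of a sampling inequality. In~\cite{GLW} the initial points are suitably rotated polygons on parallels, together with numerically computed polar caps. Here both the initial error and the sampling inequality are read off from planar limits at scale $1/t$. This is Beurling's method of weak limits~\cite{Beurling}; for the passage from polynomials to band-limited functions see also~\cite{Marzo,Huang}. Our latitude grid is a six-sector version of the HEALPix arrangement~\cite{Gorski}. At each pole we use a triangular lattice and round the corners of its hexagonal rings by sliding radial rows, a discrete analogue of the nodal trade of almost toric geometry~\cite{Symington}. The main additional ingredient is the family of exact rules in Proposition~\ref{prop:exchange}, which passes from radial sliding to latitudinal sliding without losing the sampling property.

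Section~\ref{sec:prelim} fixes notation and records the basic tools. Sections~\ref{sec:rows} and~\ref{sec:exchange} construct the planar rules. Section~\ref{sec:transfer} turns information on local limits into exact cubature, and Section~\ref{sec:grid} builds the spherical grid and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical polynomials}\label{sub:poly}
Let $d$ denote geodesic distance. If $D$ generates the rotations about an axis with unit angular speed, then $D\Pi_t\subset\Pi_t$, and Bernstein's inequality on the orbits gives
\begin{equation}\label{eq:bern}
 \norm{DQ}_p\le t\norm Q_p\qquad(Q\in\Pi_t,\ p=1,\infty).
\end{equation}
We also use the Peetre-type maximal inequality~\cite[Chapter 5]{DX}: for $\lambda\ge1$ and $Q$ of degree at most $2\pi\lambda$,
\begin{equation}\label{eq:max}
 \norm{Q^*}_1\le C\norm Q_1,\qquad Q^*(y)=\sup_x\frac{|Q(x)|}{(1+\lambda d(x,y))^3}.
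\end{equation}

\subsection{Planar rules and determining sets}
Put $e(x)=e^{2\pi\mathrm ix}$ and let $B$ be the closed unit disk in $\R^2$. The spectrum of a function or measure is the support of its distributional Fourier transform, normalized so that $e(\xi\cdot z)$ has spectrum $\{\xi\}$.

A \emph{planar rule} is a measure $\mu$ on a uniformly separated subset of $\R^2$, with atoms between two positive constants, such that $\widehat\mu=\delta_0$ in the interior of $B$. A function \emph{vanishes doubly} on a set if it vanishes there together with its gradient. A set $\Lambda$ is \emph{determining} for a compact set $K$ if the only bounded function with spectrum in $K$ that vanishes doubly on $\Lambda$ is zero. A planar rule is \emph{regular} if its support is determining for $rB$ whenever $r<1$.

\begin{lemma}\label{lem:bloch}
Let $\Lambda$ be a finite union of cosets of a lattice $\Gamma$, with dual lattice $\Gamma^*$. Suppose that, for every $\xi\in\R^2$, no nonzero trigonometric polynomial with frequencies in $K\cap(\xi+\Gamma^*)$ vanishes doubly on $\Lambda$. Then $\Lambda$ is determining for $K$.
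\end{lemma}
\begin{proof}
Let $f$ be bounded, have spectrum in $K$, and vanish doubly on $\Lambda$. Fix $\xi$. Multiply $\widehat f$ by a smooth $\Gamma^*$-periodic function that equals one near $\xi+\Gamma^*$ and is supported within distance $\delta$ of this coset. The resulting function $g$ is an absolutely convergent combination of $\Gamma$-translates of $f$, so it vanishes doubly on $\Lambda$. For small $\delta$,
\[
 g(z)=\sum_{\nu\in K\cap(\xi+\Gamma^*)}e(\nu\cdot z)g_\nu(z),
\]
where each $g_\nu$ is bounded and has spectrum in $\delta B$. Put $M=\max_\nu\norm{g_\nu}_\infty$. Bernstein's inequality gives $|\nabla g_\nu|\le C\delta M$. On any period cell, replace the $g_\nu$ by their values at one point and apply the hypothesis. This yields $M\le C\delta M$ with $C$ independent of $\delta$. Hence $g=0$ for small $\delta$, and $\widehat f$ vanishes near $\xi$.
\end{proof}

\begin{lemma}\label{lem:half}
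Let $\Lambda$ be periodic and determining for $B$, and let $\mathcal H$ be a half-plane. Then $\Lambda\cap\mathcal H$ is determining for $rB$ whenever $r<1$.
\end{lemma}
\begin{proof}
Periodicity and normal families give
$\norm g_\infty\le C\sup_\Lambda(|g|+|\nabla g|)$
for all bounded $g$ with spectrum in $B$. Choose $\chi$ with spectrum in $(1-r)B$ such that $\chi(0)=1$, $|\chi|\le1$, and $|\chi(z)|\le1/2$ for $|z|\ge R$.

Let $f$ be bounded, have spectrum in $rB$, and vanish doubly on $\Lambda\cap\mathcal H$. If $y\in\mathcal H$ has distance more than $kR$ from the boundary, apply the inequality to $g(z)=f(z)\chi((z-y)/k)^k$. It gives $|f(y)|\le C2^{-k}\norm f_\infty$. On each line normal to $\partial\mathcal H$, the function $f$ is therefore bounded, of exponential type, and exponentially decreasing in one direction. Its logarithmic integral diverges, so it is zero.
\end{proof}

We shall use the invertibility of confluent Vandermonde matrices in the following form.
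\begin{equation}\label{eq:vdm}
 \parbox{0.85\textwidth}{If $\nu_1,\ldots,\nu_m$ are distinct modulo one, $q_k$ is a polynomial of degree less than $d_k$, $\sum d_k\le P$, and $\sum_kq_k(j)e(\nu_kj)=0$ for $j=0,\ldots,P-1$, then all $q_k$ vanish.}
\end{equation}

\subsection{Frames and chords}
A \emph{frame} is an invertible $2\times2$ matrix $L=(\ell_1,\ell_2)$. Put
\[
 \Delta_L=|\det L|,\qquad \Omega_L=L^TB=\{(\ell_1\cdot y,\ell_2\cdot y):|y|\le1\}.
\]
A function $f$ has spectrum in $B$ exactly when $f\circ L$ has spectrum in the ellipse $\Omega_L$. Let $s=|\ell_1|$. For $|\alpha|\le s$, the vertical chord of $\Omega_L$ at abscissa $\alpha$ has
\begin{equation}\label{eq:chord}
 \text{center }\ \alpha\,\frac{\ell_1\cdot\ell_2}{s^2},\qquad
 \text{length }\ \frac{2\Delta_L}s\sqrt{1-\frac{\alpha^2}{s^2}}.
\end{equation}
If the chords at $\alpha$ and $\alpha-1$ are both nonempty, concavity bounds the sum of their lengths by
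\[
 \frac{4\Delta_L}s\sqrt{1-\frac1{4s^2}}\le4\Delta_L .
\]

From now on $P$ is a fixed positive integer, and all frames satisfy
\begin{equation}\label{eq:P}
 4\Delta_L<3-2/P.
\end{equation}
The \emph{core} of a chord is the set of midpoints of the unit segments contained in it. The last two inequalities give the following count.
\begin{equation}\label{eq:core}
 \parbox{0.85\textwidth}{If the cores at $\alpha$ and $\alpha-1$ are both nonempty, their total length is less than $1-2/P$. Together they contain at most $P$ points with ordinate in a given coset of $P^{-1}\Z$.}
\end{equation}

\section{Sliding rows}\label{sec:rows}
Moving each row of a lattice along itself does not affect exactness. A suitable choice of the displacements makes the support determining. Write $\varphi_j$ for the fractional part of $j/P$.

\begin{lemma}\label{lem:rows}
Suppose that $\Delta_L<|\ell_1|<1$. For every real sequence $(X_j)$, the measure
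\begin{equation}\label{eq:rows}
 \Delta_L\sum_{i,j\in\Z}\delta_{(i+X_j)\ell_1+j\ell_2}
\end{equation}
is a planar rule. Its support is determining for $B$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X_j=a\varphi_j$ with $0<a<1$;
\item[(ii)] $X_j=0$, and $\ell_1\cdot\ell_2/|\ell_1|^2$ is within $1/P$ of $\frac12+\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in the coordinates $(x,y)\mapsto x\ell_1+y\ell_2$. By Poisson summation in each row, the Fourier transform of $\sum\delta_{(i+X_j,j)}$ equals $\sum_{l\in\Z}\delta_{(0,l)}$ in the strip $|\alpha|<1$. This strip contains $\Omega_L$, and the chord at $\alpha=0$ has half-length $\Delta_L/|\ell_1|<1$. The first assertion follows.

For the second, apply Lemma~\ref{lem:bloch} with $\Gamma=\Z\times P\Z$. We must consider
\[
 f(x,y)=e(\alpha x)A(y)+e((\alpha-1)x)C(y),\qquad 0\le\alpha<1,
\]
where the frequencies of $A$ and $C$ lie in the two corresponding chords and in one coset of $P^{-1}\Z$. Suppose that $f$ vanishes doubly at the nodes. The equations $f=\partial_xf=0$ at $(X_j,j)$ give $A(j)=C(j)=0$ for all $j$. Each chord has length less than two, so the frequencies of $A$, and those of $C$, occur in pairs at distance one with opposite coefficients. Thus
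\[
 A(y)=A_1(y)\sin\pi y,\qquad C(y)=C_1(y)\sin\pi y,
\]
where the frequencies of $A_1$ and $C_1$ lie in the cores and again in one coset of $P^{-1}\Z$. The equation $\partial_yf=0$ becomes
\begin{equation}\label{eq:rowrel}
 e(X_j)A_1(j)+C_1(j)=0\qquad(j\in\Z).
\end{equation}
Each core has length less than one. Hence, if one of $A_1,C_1$ is zero, so is the other. Otherwise \eqref{eq:core} shows that they have at most $P$ frequencies in total.

In case (i), $e(X_j)=e(aj/P)$ for $0\le j<P$. This factor moves the frequencies of $A_1$ into a different coset of $P^{-1}\Z$. In case (ii), the two cores are disjoint modulo one, by \eqref{eq:chord} and \eqref{eq:core}. In both cases \eqref{eq:vdm}, applied to \eqref{eq:rowrel}, gives $f=0$.
\end{proof}

\section{Exchange of the sliding direction}\label{sec:exchange}
Sliding rows and columns at the same time destroys exactness. We cannot avoid this by returning to the lattice in between, because the lattice need not be determining. Instead we choose the column displacement so that the mixed second-order error can be corrected.

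Let $\Lcal$ be the open set of frames satisfying \eqref{eq:P} and
\begin{equation}\label{eq:Lcal}
 |\ell_1|<1,\qquad|\ell_2|<1,\qquad \Delta_L/|\ell_2|<3/4 .
\end{equation}
For $L\in\Lcal$ we have $\Omega_L\subset(-1,1)^2$. Each point of $\Omega_L$ is a vertex $\zeta+(\pm\frac12,\pm\frac12)$ of exactly one unit square with center $\zeta\in[-\frac12,\frac12)^2$. Two points belong to the same square exactly when they are congruent modulo $\Z^2$. Call $\zeta$ \emph{full} if all four vertices lie in $\Omega_L$.

\subsection{The position of the full squares}
\begin{lemma}\label{lem:full}
Let $L\in\Lcal$ and let $\zeta$ be full. Then $|\zeta_1|<1/5$. If $\zeta'=\zeta\pm(\frac3{10},0)$, with the plus sign for $\zeta_1\ge0$ and the minus sign otherwise, then neither horizontal side of the square centered at $\zeta'$ lies in $\Omega_L$.
\end{lemma}
\begin{proof}
By central symmetry, assume $\zeta_1\ge0$. The horizontal chord at height $\beta$ has its center at a fixed multiple of $\beta$, and its half-length is less than $\frac34\sqrt{1-\beta^2}$, by \eqref{eq:Lcal}. The horizontal sides of the square have heights $b$ and $b-1$, where $b=\zeta_2+\frac12$. Both chords have length at least one, so $b$ and $1-b$ are less than $\sqrt5/3$. Thus $q=|\zeta_2|<1/4$.

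Let $r_+$ and $r_-$ be the right endpoints of the chords at heights $b$ and $b-1$. The centers cancel in the following combination, and concavity of the square root gives
\begin{equation}\label{eq:ends}
 (1-b)r_++br_-<\tfrac34\sqrt{1-b(1-b)}=\tfrac34\sqrt{\tfrac34+q^2}.
\end{equation}
Since $r_\pm\ge\frac12+\zeta_1$ and $\frac34\sqrt{13/16}<\frac7{10}$, we get $\zeta_1<1/5$.

Suppose that a horizontal side of the shifted square lies in $\Omega_L$. After a reflection in the horizontal axis, we may assume that it is the upper side. The chord at height $b$ then has length at least $13/10>3\sqrt3/4$, which forces $b<1/2$ and $1-b=\frac12+q$. Also $r_+\ge4/5$ and $r_-\ge1/2$, so the left side of \eqref{eq:ends} is at least $\frac{13}{20}+\frac3{10}q$. However,
\[
 \left(\tfrac{13}{20}+\tfrac3{10}q\right)^2\ge\tfrac{169}{400}+\tfrac{39}{100}q>\tfrac{27}{64}+\tfrac9{16}q^2
 \qquad(0\le q<\tfrac14),
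\]
contrary to \eqref{eq:ends}.
\end{proof}

\subsection{A first-order sampling estimate}
Put $\Gamma=10\Z\times P\Z$ and $\psi_i=\cos(3\pi i/5)$. A real $\Gamma$-periodic array $Z=(X_{ij},Y_{ij},W_{ij})$ defines the measure
\[
 \mu_Z=\sum_{i,j\in\Z}(1+W_{ij})\,\delta_{(i+X_{ij},\,j+Y_{ij})}.
\]
For $a=(a_1,a_2)$, let $Z^0(a)=(a_1\varphi_j,a_2\psi_i,0)$. The norm $\norm f$ of a trigonometric polynomial will be the sum of the moduli of its coefficients. Constants in this section depend only on $P$.

\begin{lemma}\label{lem:first}
There are $c_0,a_0>0$ with the following property. If $L\in\Lcal$, $|a|\le a_0$, $\xi\in\R^2$, and $f$ has its frequencies in $\Omega_L\cap(\xi+\Gamma^*)$, then
\[
 \sup_{\operatorname{supp}\mu_{Z^0(a)}}(|f|+|\nabla f|)\ge c_0|a|\,\norm f .
\]
\end{lemma}
\begin{proof}
Multiplying $f$ by an exponential of bounded frequency changes the left side by a bounded factor. Up to such translations, only finitely many frequency sets occur. We may therefore fix $L$ and $\xi$.

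If the estimate fails, there are $a^{(n)}\to0$ and $f_n\to f$, with $\norm f=1$ and $a^{(n)}/|a^{(n)}|\to(b_1,b_2)$, such that the supremum for $f_n$ is $o(|a^{(n)}|)$. Then $f$ vanishes doubly on $\Z^2$, and so does its part belonging to any one square. Three vertices of a square are affinely independent. It follows that
\[
 f(x,y)=g(x,y)\sin\pi x\sin\pi y,\qquad g(z)=\sum_{\zeta\text{ full}}g_\zeta\,e(\zeta\cdot z)\ne0 .
\]
Expand $f_n$ and $\nabla f_n$ at the lattice points and divide by $|a^{(n)}|$. Since a linear map on a finite-dimensional space has closed range, there is a trigonometric polynomial $k$ with frequencies in $\Omega_L\cap(\xi+\Gamma^*)$ such that, at every $(i,j)\in\Z^2$,
\begin{equation}\label{eq:jet}
 k=0,\qquad \partial_xk=(-1)^{i+j}b_2\psi_i\,g,\qquad \partial_yk=(-1)^{i+j}b_1\varphi_j\,g .
\end{equation}
Here a factor $\pi^2$ has been absorbed into $k$.

On $\Z^2$, all vertices of the square centered at $\zeta$ give the character $(-1)^{i+j}e(\zeta\cdot(i,j))$. Let $k^x_\zeta$ and $k^y_\zeta$ be its coefficients in $\partial_xk$ and $\partial_yk$. The coefficients of $k$ on this square have sum zero. Hence $k^x_\zeta/(2\pi\mathrm i)$ is their sum over the right side, and $k^y_\zeta/(2\pi\mathrm i)$ is their sum over the upper side. If no horizontal side lies in $\Omega_L$, there is at most one upper and one lower vertex in $\Omega_L$, so $k^y_\zeta=0$ implies $k^x_\zeta=0$. Likewise, if no vertical side lies in $\Omega_L$, then $k^x_\zeta=0$ implies $k^y_\zeta=0$.

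Suppose that $b_2\ne0$. Choose $\zeta$ with $g_\zeta\ne0$, and let $\zeta'$ be as in Lemma~\ref{lem:full}. The first coordinates of the frequencies of $\varphi_jg$ lie in $(-\frac15,\frac15)$ modulo one, whereas $\frac3{10}\le|\zeta_1'|<\frac12$. Thus $k^y_{\zeta'}=0$, and consequently $k^x_{\zeta'}=0$. The frequencies of $\psi$ are $\pm\frac3{10}$, so only $\zeta$ and $2\zeta'-\zeta$ can contribute to the coefficient of $\psi_ig$ at $\zeta'$. The first coordinate of $2\zeta'-\zeta$ is at distance more than $1/5$ from $\Z$, so this frequency does not occur in $g$. Therefore $k^x_{\zeta'}=b_2g_\zeta/2\ne0$, a contradiction.

Now suppose that $b_2=0$, so that $b_1\ne0$ and all $k^x_\zeta$ vanish. Fix a first coordinate $\zeta_1$ occurring in $g$, and let $e(\zeta_1x)G(y)$ be the corresponding part of $g$. Among the ordinates $\zeta_2$ in the relevant coset of $P^{-1}\Z$, let $I_+$ and $I_-$ consist of those for which the right side, respectively the left side, of the square lies in $\Omega_L$. The frequencies of $G$ belong to $I_+\cap I_-$. By \eqref{eq:jet}, those of the sequence $\varphi_jG(j)$ belong to $I_+\cup I_-$. Hence
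\[
 jG(j)=\sum_{\nu\in I_+\cup I_-}c_\nu e(\nu j)\qquad(0\le j<P).
\]
By \eqref{eq:core}, $|I_+\cap I_-|+|I_+\cup I_-|=|I_+|+|I_-|\le P$. Now \eqref{eq:vdm} gives $G=0$, again a contradiction.
\end{proof}

\subsection{The exact family}
\begin{proposition}\label{prop:exchange}
After decreasing $a_0$, there are arrays $Z(L,a)$, continuous in $L\in\Lcal$ and $|a|\le a_0$, such that
\begin{equation}\label{eq:close}
 |Z(L,a)-Z^0(a)|\le C|a_1a_2|
\end{equation}
and the image of $\Delta_L\mu_{Z(L,a)}$ under $L$ is a planar rule. For $a\ne0$ its support is determining for $B$. The array is unchanged when $L$ is multiplied on the left by an orthogonal matrix.
\end{proposition}
\begin{proof}
For $\xi\in\Gamma^*$, let $F_\xi(Z)$ be the Fourier coefficient at $\xi$ of $\mu_Z$ minus Lebesgue measure. We need $F_\xi=0$ on $\Omega_L\cap\Gamma^*$. Let $E$ run through the finitely many sets $\Omega_{L'}\cap\Gamma^*$ with $L'\in\Lcal$. The smooth map $F_E=(F_\xi)_{\xi\in E}$ takes values in the real vector space defined by $F_{-\xi}=\overline{F_\xi}$.

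Up to normalization, the adjoint of $DF_E(Z^0(a))$ sends a real trigonometric polynomial to its values and gradients at the nodes. By Lemma~\ref{lem:first}, this derivative is surjective for $a\ne0$, and its Moore--Penrose right inverse $R_E(a)$ satisfies
\begin{equation}\label{eq:R}
 \norm{R_E(a)}\le C/|a| .
\end{equation}

If $a_1a_2=0$, then only rows or only columns have moved. Since $E\subset(-1,1)^2$, the Poisson summation in Lemma~\ref{lem:rows} gives $F_E(Z^0(a))=0$. Hence
\[
 F_E(Z^0(a))=a_1a_2\bigl(M+O(|a|)\bigr),
\]
where $M_\xi$ is $-4\pi^2\xi_1\xi_2$ times the Fourier coefficient of $\psi_i\varphi_j$ at $\xi$. Thus $M$ is supported where $\xi_1\equiv\pm\frac3{10}\pmod1$, that is, on squares with $|\zeta_1|=1/5$. By Lemma~\ref{lem:full}, each such square has at most three vertices in $E$.

At $Z=0$ the derivative is
\[
 DF_\xi(0)(X,Y,W)=\widehat W(\xi)-2\pi\mathrm i\bigl(\xi_1\widehat X(\xi)+\xi_2\widehat Y(\xi)\bigr),
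\]
and the three discrete Fourier coefficients depend only on $\xi$ modulo $\Z^2$. On each square we can therefore produce an arbitrary affine function of $\xi$. It follows that $M=DF_E(0)V_E$ for an array $V_E$, which may be replaced by its real part. Consequently
\[
 F_E(Z^0(a))=a_1a_2\,DF_E(Z^0(a))V_E+O(|a_1a_2|\,|a|).
\]
The operator $R_E(a)DF_E(Z^0(a))$ is an orthogonal projection, so \eqref{eq:R} yields
\begin{equation}\label{eq:res}
 |R_E(a)F_E(Z^0(a))|\le C_1|a_1a_2| .
\end{equation}

The sets $\{L\in\Lcal:\Omega_L\cap\Gamma^*\subset E\}$ are open and cover $\Lcal$. Take a subordinate partition of unity $\chi_E$ depending only on $L^TL$. With $Z^0=Z^0(a)$ and $a\ne0$, consider the map
\[
 V\longmapsto-\sum_E\chi_E(L)R_E(a)\bigl(F_E(Z^0+V)-DF_E(Z^0)V\bigr).
\]
On the ball $|V|\le2C_1|a|^2$ its Lipschitz constant is $O(|a|)$, by \eqref{eq:R}. By \eqref{eq:res}, for small $a$ it has a unique fixed point $V$ in this ball. The fixed point is continuous in $(L,a)$ and satisfies $|V|\le2C_1|a_1a_2|$. Put $Z(L,a)=Z^0+V$ and $Z(L,0)=0$.

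If $\xi\in\Omega_L\cap\Gamma^*$, then $\xi$ belongs to every $E$ with $\chi_E(L)\ne0$. Applying $DF_\xi(Z^0)$ to the fixed-point equation gives $F_\xi(Z^0+V)=0$, which is the required exactness. Finally, moving the nodes by $O(|a|^2)$ preserves Lemma~\ref{lem:first} with $c_0/2$ in place of $c_0$. Lemma~\ref{lem:bloch} shows that the support is determining.
\end{proof}

\section{Local limits and exact cubature}\label{sec:transfer}
Consider a sequence of measures $\nu=\sum_i\omega_i\delta_{x_i}$ on $S^2$ and scales $\lambda\to\infty$ such that
\begin{equation}\label{eq:sep}
 C^{-1}\le\lambda^2\omega_i\le C,\qquad \lambda\,d(x_i,x_j)\ge C^{-1}\quad(i\ne j).
\end{equation}
The index of the sequence is suppressed. For each member choose a point $p\in S^2$ and a linear isometry $O:\R^2\to T_pS^2$, and pull $\lambda^2\nu$ back by the chart $y\mapsto\exp_p(Oy/\lambda)$. A vague limit of such measures along a subsequence is a \emph{local limit}. By \eqref{eq:sep}, every choice of charts has a convergent subsequence, along which the nodes and weights converge locally.

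\begin{proposition}\label{prop:transfer}
Suppose that every local limit is a regular planar rule, and let $0<r<1$. Then, for all large $\lambda$, one can move each node by $o(1/\lambda)$ and multiply each weight by $1+o(1)$, uniformly in $i$, so that the new measure agrees with $dS$ on $\Pi_t$, where $t=\lfloor2\pi r\lambda\rfloor$.
\end{proposition}
\begin{proof}
Fix $r'\in(r,1)$ and put $\mathcal E(Q)=\int Q\,d\nu-\int Q\,dS$. By \eqref{eq:bern}, a uniformly bounded sequence of polynomials of degree at most $2\pi r'\lambda$ has a subsequence that converges locally in the charts, with all derivatives. The rescaled rotation fields converge to constant fields. The limit $f$ therefore satisfies $\norm{\partial^kf}_\infty\le C(2\pi r')^k$ for every unit directional derivative $\partial$, so its spectrum lies in $r'B$.

For polynomials of degree at most $2\pi r'\lambda$ and large $\lambda$, we claim that
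\begin{gather}
 \norm Q_\infty\le C\max_i\bigl(|Q|+\lambda^{-1}|\nabla Q|\bigr)(x_i),\label{eq:sup}\\
 |\mathcal E(Q)|\le o(\lambda^{-2})\,\sup_x|Q(x)|(1+\lambda d(x,p))^5,\label{eq:loc}
\end{gather}
uniformly in $Q$ and $p$. If \eqref{eq:sup} failed, center the charts at maximum points of normalized counterexamples. The limit $f$ would satisfy $|f(0)|=1$ and vanish doubly on the support of a regular rule, which is impossible. For \eqref{eq:loc}, normalize the supremum to one and center the charts at $p$. The tails are uniformly small by \eqref{eq:sep}. Along a subsequence, $\lambda^2\mathcal E(Q)$ thus tends to $\int f\,d\mu-\int f\,dy$ for a planar rule $\mu$. This difference is zero, because $f$ is integrable and $f=f*\chi$ for a Schwartz function $\chi$ with spectrum in the interior of $B$.

Next we pass to $L^1$. Choose $m\asymp\lambda$ with $t+4m\le2\pi r'\lambda$. The Jackson kernel
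\[
 J(x,p)=\left(\frac{\sin(m\,d(x,p)/2)}{m\sin(d(x,p)/2)}\right)^8
\]
has degree less than $4m$ in $x$. It satisfies $J(p,p)=1$ and
$J+\lambda^{-1}|\nabla_xJ|\le C(1+\lambda d(x,p))^{-8}$,
and $\int J(x,p)\,dS(p)$ is a constant of order $\lambda^{-2}$. For $Q\in\Pi_t$, apply \eqref{eq:sup} and \eqref{eq:loc} to $QJ(\cdot,p)$ and integrate over $p$. With \eqref{eq:max}, this gives
\begin{equation}\label{eq:L1}
 \norm Q_1\le C\sum_i\omega_i\bigl(|Q|+\lambda^{-1}|\nabla Q|\bigr)(x_i),\qquad
 |\mathcal E(Q)|\le o(1)\norm Q_1 .
\end{equation}

Let $z=(s_i,y_i)_i$, with $s_i\in\R$ and $y_i\in T_{x_i}S^2$, carry the maximum norm. Define an element $\mathcal F(z)$ of the dual of $(\Pi_t,\norm\cdot_1)$ by
\[
 \mathcal F(z)(Q)=\sum_i\omega_i(1+s_i)\,Q\bigl(\exp_{x_i}(y_i/\lambda)\bigr)-\int Q\,dS .
\]
The second estimate in \eqref{eq:L1} says that $\norm{\mathcal F(0)}=o(1)$. By duality, the first says that every functional $\phi$ has a preimage under $D\mathcal F(0)$ of norm at most $C\norm\phi$. For $\norm z\le1$ we also have
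\[
 \norm{D\mathcal F(z)-D\mathcal F(0)}\le C\norm z .
\]
Indeed, \eqref{eq:bern}, \eqref{eq:max} and \eqref{eq:sep}, applied to the first and second rotation derivatives of $Q$, give
\[
 \sum_i\omega_i\sup_{d(x,x_i)\le1/\lambda}\bigl(\lambda^{-1}|\nabla Q(x)|+\lambda^{-2}|\nabla^2Q(x)|\bigr)\le C\norm Q_1 .
\]
Starting from $z_0=0$, obtain $z_{k+1}$ from $z_k$ by subtracting such a preimage of $\mathcal F(z_k)$. This is Graves's iteration~\cite{Graves}. As long as the iterates stay in a fixed small ball, each step halves $\norm{\mathcal F}$. For large $\lambda$ they therefore converge to a zero of $\mathcal F$ of norm $O(\norm{\mathcal F(0)})=o(1)$.
\end{proof}

\section{The spherical grid and the node count}\label{sec:grid}
Fix $\Delta\in(0.73,0.75)$, and then $P$ with $4\Delta<3-2/P$. Let $\eta>0$ be small in terms of $\Delta$ and $P$. Constants in $O(\eta)$ depend only on these two parameters. We construct measures with nearly equal weights whose local limits are all regular planar rules.

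\subsection{The latitude grid}
Use coordinates $u\in[0,\frac72]$ and $\theta\in\R/6\Z$, with the two end circles collapsed to points. Put
\[
 m(u)=\min\{u,1,\tfrac72-u\},\qquad v=m(u)\theta,
\]
where a local real branch of $\theta$ is understood. For even $n$, the \emph{grid} consists of the points with $(nv,nu)\in\Z^2$. Changing the branch of $\theta$ by an integer does not change the grid. The ring $u=j/n$ carries $6nm(u)$ points, and together with the two poles there are $15n^2+2$ points.

Let $\Psi_0(u,\theta)\in S^2$ have height $z=1-\frac45\int_0^um$ and longitude $\pi\theta/3$. Its Jacobian with respect to $(v,u)$ is $4\pi/15$. For this map and its modifications $\Psi$, define the scale and the frame by
\begin{equation}\label{eq:frame}
 \lambda=\kappa_0n,\qquad L=\kappa_0(\partial_v\Psi,\partial_u\Psi),\qquad \kappa_0^2=\frac{15\Delta}{4\pi}.
\end{equation}
Neither $\ell_1$ nor $\Delta_L$ depends on the branch of $\theta$. For $\Psi_0$ we have $\Delta_L=\Delta$ and
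\[
 \frac{|\ell_1|^2}{\Delta_L}=
 \begin{cases}
 \frac\pi6(1+|z|),&|z|\ge\frac35,\\[1mm]
 \frac{5\pi}{12}(1-z^2),&|z|\le\frac35 .
 \end{cases}
\]
These values lie in $[\frac{4\pi}{15},\frac{5\pi}{12}]$. In particular,
\begin{equation}\label{eq:ratio}
 \tfrac34<|\ell_1|^2/\Delta_L<\tfrac43 .
\end{equation}
When $\Delta_L<3/4$, condition \eqref{eq:ratio} implies the hypothesis $\Delta_L<|\ell_1|<1$ of Lemma~\ref{lem:rows}. At the poles, however, the rings do not straighten in the limit, and the map must be changed. We describe the change in the north and reflect it in the equator.

\subsection{Rounding the polar hexagons}
Let $\gamma_*$ parametrize by arclength the regular hexagon of side one centered at the origin, with vertices at integer values of $\theta$. Identify $(u,\theta)$ with $u\gamma_*(\theta)\in\R^2$. For $u\le1$ the grid becomes part of a triangular lattice. Near the ray $\theta=k\in\Z$, take $v=u(\theta-k)$. After a rotation, the Cartesian coordinates are $(u-|v|/2,\ \sqrt3v/2)$.

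We first construct a map $\Phi$ of the whole plane, in three steps. Its frame is $\kappa(\partial_v\Phi,\partial_u\Phi)$, where $\kappa^2=2\Delta/\sqrt3$. Note that $\kappa<4\Delta/3<1$.

\emph{Rounding the corners.} Choose a smooth function $\rho$ that is zero on $[0,1]$, positive on $(1,\infty)$, and equal to $\eta u$ for $u\ge3$, with $0\le\rho'\le2\eta$. Put
\[
 H(v,\rho)=
 \begin{cases}
 |v|/2,&|v|\ge\rho,\\
 (v^2+\rho^2)/(4\rho),&|v|<\rho .
 \end{cases}
\]
For $\rho>0$ this function is $C^1$ and convex in $v$, with $|\partial_vH|\le\frac12$ and $0\le\partial_\rho H\le\frac14$. Near each of the six rays set
\begin{equation}\label{eq:T}
 T(v,u)=\bigl(u-H(v,\rho(u)),\ \sqrt3v/2\bigr).
\end{equation}
Outside the six wedges $\{u\ge1,\ |v|\le\rho(u)\}$ this is the identity, and we extend it as such. The map $T$ moves points along the lines $v=\text{const}$. It turns every ring with $u>1$ into a $C^1$ curve.

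\emph{Stretching at the tips.} Fix $s_0\in(4\Delta/3,1)$ and put $b_0=s_0/\kappa$, so that $1<b_0<1.1$. Let $b(r)$ be smooth and nonincreasing, equal to $b_0$ near zero and to $1$ for $r\ge1/4$, with $|rb'(r)|\le\eta$. Near the tip $y_0=(1,0)$ of a wedge, define
\[
 S(y)=y_0+\operatorname{diag}(b,b^{-1})(y-y_0),\qquad b=b(|y-y_0|).
\]
Do the same at the other five tips, and let $S$ be the identity elsewhere. Since $\norm{DS-I}<1/2$, this is a diffeomorphism. The frames of $S\circ T$ have the form
\begin{equation}\label{eq:inner}
 \ell_1=(\sigma s,\Delta/s)+O(\eta),\qquad \ell_2=(s,0)+O(\eta),\qquad |\sigma|\le\tfrac12,\quad\kappa\le s\le s_0 .
\end{equation}
The function $s^2/4+\Delta^2/s^2$ is convex and is less than one at both $s=\kappa$ and $s=1$. Hence $|\ell_1|,|\ell_2|<1$ for small $\eta$, which also gives $\Delta_L<|\ell_1|,|\ell_2|$. Outside the wedges $\sigma=\pm\frac12$, so the frame $(\ell_2,\ell_1)$ satisfies Lemma~\ref{lem:rows}(ii). Near the tips $s=s_0$, and all frames \eqref{eq:inner} lie in $\Lcal$. Choose $\tau>0$ so small that $s=s_0$ in a neighborhood of each truncated wedge
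\[
 D=\{1\le u\le1+2\tau,\ |v|\le\rho(u)\}.
\]

\emph{Passing to circles.} For $u\ge3$ we have $S\circ T=u\gamma_0(\theta)$, where $\det(\gamma_0,\gamma_0')=\frac{\sqrt3}2(1+O(\eta))$. The curve $\gamma_0$ bounds a $C^1$ convex body $K_0$ lying between the hexagon and its inscribed disk $K_1$. Scale the bodies $K_q=(1-q)K_0+qK_1$, $0\le q\le1$, to the area of the hexagon, and parametrize their boundaries from the ray $\theta=0$ with $\det(\gamma,\gamma')=\sqrt3/2$. Precede this path by a linear interpolation of the scale and the parametrization of $\gamma_0$. We obtain a path of curves, continuous in $C^1$, from $\gamma_0$ to a uniformly parametrized circle $\gamma_1$.

Along the path, $\det(\gamma,\gamma')=\frac{\sqrt3}2(1+O(\eta))$ and
\[
 \frac{|\gamma'|^2}{\det(\gamma,\gamma')}=(1+O(\eta))\frac{\operatorname{area}K_q}{3h^2},
\]
where $h$ is the distance from the origin to the corresponding tangent line of $K_q$. Since $\frac34\le h^2\le1$ and $\frac{3\pi}4\le\operatorname{area}K_q\le\frac{3\sqrt3}2$, the last fraction lies in $[\frac\pi4,\frac2{\sqrt3}]\subset(\frac34,\frac43)$. Mollify the path in its parameter, keeping its endpoints, and call it $\gamma_q$. Set $\Phi=S\circ T$ for $u\le3$, and
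\[
 \Phi=u\gamma_{q(u)}(\theta)\qquad(u\ge3),
\]
where $q(u)$ increases smoothly from $0$ to $1$ on a compact subinterval of $(3,\infty)$, with $|uq'(u)|$ sufficiently small. Here $\partial_v\Phi=\gamma_q'$, and the Jacobian is $\det(\gamma_q+uq'\partial_q\gamma_q,\gamma_q')$. Thus $\Delta_L=\Delta(1+O(\eta))$ and \eqref{eq:ratio} holds. The image rings are strictly nested, and $\Phi$ is bi-Lipschitz.

It remains to place this map on the sphere. The map $\Theta$ defined by $\Theta(u\gamma_1(\theta))=\Psi_0(u,\theta)$ is smooth near the origin, and its differential there is a similarity of ratio $\kappa/\kappa_0$. For small $\delta>0$, replace $\Psi_0$ near the pole by
\[
 \Psi(y)=\Theta\bigl(\delta\,\Phi(y/\delta)\bigr).
\]
This agrees with $\Psi_0$ once $u/\delta$ is large. On the modified region, the frames of $\Psi$ converge uniformly to those of $\Phi$ as $\delta\to0$, up to rotation. We fix $\delta$ so small that the following properties hold in the northern half.
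\begin{enumerate}
\item[(A)] The function $\Delta_L$ is continuous and equals $\Delta(1+O(\eta))$. In particular, \eqref{eq:P} holds.
\item[(B)] For $u>\delta$, the map $\Psi$ is $C^1$ in $(v,u)$, from either side at $u=1$, and $\Delta_L<|\ell_1|<1$.
\item[(C)] Near a point with $u\le\delta(1+\tau)$ outside the six sets $\delta D$, the map $\Psi$ is $C^1$ in Cartesian coordinates. The linearized image of the grid, scaled by $\lambda$, has a basis satisfying Lemma~\ref{lem:rows}(ii).
\item[(D)] Near each $\delta D$, the map $\Psi$ is the composition of \eqref{eq:T}, with $\rho$ replaced by $\rho_\delta(u)=\delta\rho(u/\delta)$, and a smooth diffeomorphism. Its frames lie in a compact subset of $\Lcal$.
\end{enumerate}

\subsection{The nodes and their local limits}
Choose continuous functions $a_1,a_2\ge0$ with $|a|\le\min\{a_0,\eta\}$ as follows. The function $a_1$ depends only on $u$ and is positive exactly when $u>\delta(1+\tau)$. The function $a_2$ is positive on the six sets $\delta D$ and is supported in disjoint neighborhoods of them on which (D) holds.

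At the grid point $(v,u)=(i/n,j/n)$, evaluate $a$ and $L$. Let $(X,Y,W)$ be the $(i,j)$ entry of $Z(L,a)$ if $a_1a_2\ne0$, and of $Z^0(a)$ otherwise. By \eqref{eq:close}, these prescriptions fit together continuously. The index $i$ matters only on the support of $a_2$, where $v$ is measured from the ray. Take the node and weight
\begin{equation}\label{eq:nodes}
 x=\Psi\Bigl(\frac{i+X}n,\frac{j+Y}n\Bigr),\qquad \omega=\lambda^{-2}(1+W)\Delta_L ,
\end{equation}
where $\Psi$ is written in the coordinates $(v,u)$. Reflect the result in the equator.

Given a large integer $N$, let $n$ be the largest even integer with $15n^2+2\le N$. Then $O(n)$ nodes are missing. Select $\lfloor\sqrt n\rfloor$ rings in $1.1<u<1.6$ whose indices differ by at least $\sqrt n/3$. Replace each by a regular polygon on the same parallel with $O(\sqrt n)$ additional vertices, so that the total is $N$. Give each vertex the weight $\lambda^{-2}\Delta$, and call the resulting measure $\nu_N$. Since $\Psi$ is bi-Lipschitz and the displacements are $O(\eta/n)$, condition \eqref{eq:sep} holds.

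\begin{proposition}\label{prop:limits}
Every local limit of the measures $\nu_N$ is a regular planar rule. Distinct points of its support are at distance at least $\Delta-O(\eta)$.
\end{proposition}
\begin{proof}
Pass to a subsequence along which the centers of the charts converge to a point $\Psi(y)$, say in the closed northern half. We may also assume that the phases of all rows near the centers converge modulo one, and that the indices of the nearest grid point are constant modulo $\Gamma$. Evaluate $u$ and $a$ at $y$. There are four cases.

If $a=0$, then $y$ is a point of the kind described in (C). The limit is a translate of a lattice rule covered by Lemma~\ref{lem:rows}(ii).

If $a_2>0$ and $u>\delta$, then $\Psi$ is $C^1$ near $y$, with frame $L\in\Lcal$. The limit is a translate of the rule given by $Z(L,a)$, and Proposition~\ref{prop:exchange} applies.

If $a_2=0<a_1$, then (A) and (B) show that the limit is a translate of a rule \eqref{eq:rows} whose rows come from the rings. This includes the enlarged rings, whose spacing has changed by a factor $1+O(n^{-1/2})$. The circle $u=1$, the equator and the enlarged rings have mutual distances much larger than $1/n$, so at most one of them is visible in the limit. On a half-plane avoiding it, the limit agrees with a translate of a periodic rule from Lemma~\ref{lem:rows}(i). It is regular by Lemma~\ref{lem:half}.

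Finally, suppose that $a_2>0$ and $u\le\delta$. This case includes the tips. Here $a_1=0$ near $y$, so the nodes lie on the images of the lines $v=i/n$. Since $\rho_\delta'$ tends to zero at $y$, the derivative of $u-H(v,\rho_\delta(u))$ along these lines tends to one. The limit is therefore a translate of a rule \eqref{eq:rows} with rows parallel to $\ell_2$. Up to a translation, the phase of row $i$ is the limit of
\[
 a_2\psi_i-nH(i/n,\rho_\delta).
\]
Along a subsequence, $n\rho_\delta$ tends to a constant $\rho_\infty\in[0,\infty]$, uniformly on bounded sets of the charts. If $\rho_\infty=\infty$, the second term is asymptotically affine in $i$, because $\partial_vH$ has Lipschitz constant $1/(2\rho_\delta)$. If $\rho_\infty<\infty$, it equals $-|i|/2$ for $|i|>\rho_\infty$. In both cases the limit agrees on a half-plane with a translate of the rule given by $Z(L,(0,a_2))$ for some $L\in\Lcal$. Proposition~\ref{prop:exchange} and Lemma~\ref{lem:half} show that it is regular.

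In a rule \eqref{eq:rows}, the spacing $|\ell_1|$ within a row and the distance $\Delta_L/|\ell_1|$ between rows both exceed $\Delta_L$. Every limit above is such a rule, or differs from one by displacements $O(\eta)$. This gives the distance bound.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $c>4/(3\pi)$, we can choose $\Delta\in(0.73,0.75)$ and $r<1$ with $\pi\Delta r^2c>1$. By \eqref{eq:frame},
\[
 (2\pi\lambda)^2=15\pi\Delta n^2=(1+o(1))\,\pi\Delta N .
\]
Thus $N\ge ct^2$ implies $t\le2\pi r\lambda$ when $t$ is large. Propositions~\ref{prop:transfer} and~\ref{prop:limits} give an exact formula of degree $t$ with $N$ nodes. By \eqref{eq:close}, \eqref{eq:nodes} and (A), its normalized weights are
\[
 w_i=\bigl(1+O(\eta)+o(1)\bigr)\frac{\Delta}{4\pi\lambda^2}=\frac{1+O(\eta)+o(1)}N .
\]
Centering the charts at a closest pair of nodes and using Proposition~\ref{prop:limits}, we see that the minimal distance is at least
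\[
 \frac{\Delta-O(\eta)-o(1)}\lambda=\bigl(1-O(\eta)-o(1)\bigr)\sqrt{\frac{4\pi\Delta}N}.
\]
As $4\pi\Delta>9$, both conclusions follow on taking first $\eta$ small and then $t$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S3}]
Let $Q$ be a polynomial of degree at most $t$ on $S^3$. Its mean over a Hopf fiber equals its mean over $t+1$ equally spaced points of that fiber. As a function of the base point, this mean belongs to $\Pi_{\lfloor t/2\rfloor}$. Take a formula of degree $\lfloor t/2\rfloor$ from Theorem~\ref{thm:main}, with a constant strictly between $4/(3\pi)$ and $4c$, and divide each weight equally among $t+1$ such points.
\end{proof}

The compactness arguments give no explicit starting degree and no rate at which $\eps$ may tend to zero with $t$. Nor do we claim that $4/(3\pi)$ is optimal. Counting the weights as unknowns leads to three parameters per node and suggests the following question.

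\begin{problem}
Is $\limsup_{t\to\infty}N_t(\eps)/t^2\le1/3$ for every $\eps>0$?
\end{problem}

\end{document}
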